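\documentclass{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\title{Weak-strong uniqueness for the two-phase Muskat problem under the Rayleigh--Taylor sign condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\E}{\mathcal E}
\newcommand{\hw}{\hat w}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
We study the horizontally periodic two-phase Muskat problem without surface tension, in two and three dimensions. We prove that a smooth solution is unique, and Lipschitz stable in $L^2$, among the weak solutions whose interface is a graph and whose pressure is subharmonic. The second condition is the weak form of the Rayleigh--Taylor sign condition. The weak interface is only assumed to be bounded and measurable. The slope of the smooth solution and the viscosity contrast are arbitrary. For equal viscosities the sign condition is automatic. In that case the uniqueness holds in every dimension, and extends to Lipschitz initial data under a scale invariant bound on the curvature of the regular solution.

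\section{Introduction}

In this article, we prove a weak-strong uniqueness principle for the Muskat problem, which describes two incompressible fluids in a porous medium or a Hele-Shaw cell \cite{Muskat,ST}. We work in $\Omega=\T^d\times\R$, where $\T=\R/\mathbb Z$. Points are written $X=(x,y)$, and $e$ is the upward unit vector. If $\chi$ is the indicator function of the lower fluid, the equations without surface tension are
\begin{equation}\label{muskat}
\dt\chi+\dv(\chi u)=0,\qquad \dv u=0,\qquad \mu(\chi)\,u=-\nabla p-\gamma\chi e.
\end{equation}
The viscosities $\mu(1)=\mu_-$ and $\mu(0)=\mu_+$ are positive, and $\gamma>0$ is the jump of specific weight. A displacement at uniform vertical speed $U$ takes the same form in the moving frame, with $(\mu_--\mu_+)U$ added to $\gamma$.

\vskip0.3cm
When the fluids are separated by a smooth graph $y=f(t,x)$, the problem is parabolic under the Rayleigh--Taylor condition
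\begin{equation}\label{RT}
\gamma+(\mu_--\mu_+)\,\dt f>0 .
\end{equation}
The left-hand side of (\ref{RT}) is the density, with respect to $dx$, of the measure $\Delta p$ carried by the interface. Its sign therefore makes sense without any regularity, and we use it as an entropy condition.

\begin{defi}\label{defi_sol}
Let $f_0\in L^\infty(\T^d)$. A graph solution on $(0,T)$ with initial interface $f_0$ is a solution of (\ref{muskat}) in the sense of distributions, with initial value $\mathbf 1_{\{y<f_0(x)\}}$, such that $u\in L^\infty(0,T;L^2(\Omega))$, $p(t)\in H^1_{\rm loc}(\Omega)$ for almost every $t$, and
$$
\chi=\mathbf 1_{\{y<f(t,x)\}}\qquad\text{for some } f\in L^\infty((0,T)\times\T^d).
$$
We call $f$ its interface. The solution is admissible if $\Delta p(t)\geq0$ in the sense of distributions, for almost every $t$.
\end{defi}

Classical solutions exist locally in time under (\ref{RT}). See Ambrose \cite{Ambrose}, C\'ordoba and Gancedo \cite{CG}, C\'ordoba, C\'ordoba and Gancedo \cite{CCG1,CCG2}, Nguyen and Pausader \cite{NP}, and Matioc and Prokert \cite{MP}. Well-posedness in critical spaces is proved in \cite{AN,CNX} for equal viscosities, and in \cite{GGPS} with a viscosity jump and a size restriction. In these works, uniqueness is obtained by comparing two solutions of the same regularity. For equal viscosities and $d=1$, Constantin, Gancedo, Shvydkoy and Vicol \cite{CGSV} proved uniqueness among solutions with bounded and uniformly continuous slope (see also \cite{Cameron,XCCHN}). Global Lipschitz weak solutions were constructed, without uniqueness, by Constantin, C\'ordoba, Gancedo and Strain \cite{CCGS} and by Deng, Lei and Lin \cite{DLL}. For the one-phase problem, Dong, Gancedo and Nguyen \cite{DGN} obtained uniqueness of viscosity solutions from a comparison principle. This tool is not available for two phases and large slopes.

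\vskip0.3cm
General weak solutions are not unique. This was shown by convex integration in \cite{CFGa,Sz,CCF}, and in \cite{Mengual} with a viscosity jump. The failure is not confined to the unstable regime. In the plane, there are smooth non-horizontal interfaces, with the heavy fluid below, from which infinitely many weak solutions emanate (Castro, C\'ordoba and Faraco \cite{CCF}, F\"orster and Sz\'ekelyhidi \cite{FS}). Selection criteria for the unstable regime are discussed in \cite{Otto,CFG}. For the stable regime, one expects a sign condition to single out the classical solution among rough ones, but to our knowledge no such result was available. We prove the following.

\begin{theo}\label{theoUnique}
Let $d=1$ or $d=2$, and let $\mu_-,\mu_+,\gamma>0$. Assume that (\ref{muskat}) has a graph solution with interface $g\in C^\infty([0,T]\times\T^d)$. Then the interface $f$ of any admissible graph solution on $(0,T)$ with $f_0=g(0,\cdot)$ is equal to $g$ almost everywhere.
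\end{theo}

When $\mu_-=\mu_+$, we have $\Delta p=-\gamma\,\partial_y\chi$, so every graph solution is admissible. In this case we can treat any dimension, and much rougher data.

\begin{theo}\label{theoEqual}
Let $d\geq1$, $\mu_-=\mu_+=\mu$, and $L>0$. There exists $\eps=\eps(d,L)>0$ for which the following is true. Let $g$ be the interface of a graph solution on $(0,T)$ with initial interface $g_0$, such that $|\nabla g_0|\leq L$ and $|\nabla g|\leq L$. Assume that $\dt g$ and $\nabla^2g$ are bounded on $(s,T)\times\T^d$ for every $s>0$, and that
\begin{equation}\label{critical}
\limsup_{t\to0}\ t\,\|\nabla^2 g(t)\|_{L^\infty}\leq \eps\,\frac{\mu}{\gamma}.
\end{equation}
Then every graph solution on $(0,T)$ with initial interface $g_0$ has interface $g$.
\end{theo}

Condition (\ref{critical}) is invariant under the scaling $g\mapsto\lambda^{-1}g(\lambda t,\lambda x)$ of the equation, and $L$ need not be small.

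\vskip0.3cm
The proofs use a relative energy, as in the method of Dafermos and DiPerna \cite{Dafermos,DiPerna}. For interface problems, weak-strong uniqueness has been obtained in this way by Fischer and Hensel \cite{FH} for two viscous fluids, and by Fischer, Hensel, Laux and Simon \cite{FHLS} for the Mullins--Sekerka flow. Both works rely on surface tension, which controls the area of the weak interface. We have no such control. We use only the volume between the two interfaces, weighted by the distance to the smooth one, a quantity of the type considered in \cite{FH}. The dissipation of the $L^2$ norm, which corresponds to $g=0$, was studied in \cite{CCGS} for equal viscosities and by Haziot and Pausader \cite{HP} in general.

\vskip0.3cm
Theorem \ref{theoUnique} follows from a stability estimate, which we state in Section \ref{section_presentation}.

\section{Presentation of the results}\label{section_presentation}

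\subsection{General framework}

We compare an admissible graph solution $(\chi,u,p)$, with interface $f$, to a reference graph solution $(\bar\chi,\bar u,\bar p)$, with interface $g$. We set
$$
m=\frac{\mu_-+\mu_+}{2},\qquad j=\mu_--\mu_+,\qquad \nu=\Delta p,\qquad \bar\nu=\gamma+j\,\dt g,
$$
$$
w=f-g,\qquad \theta=\chi-\bar\chi,\qquad z=y-g(t,x),\qquad N=\nabla z=(-\nabla g,1).
$$
The function $\theta$ has the sign of $z$ wherever it is not zero. The relative energy and the volume between the interfaces are
$$
E=\int_\Omega z\,\theta\,dX=\frac12\|w\|_{L^2(\T^d)}^2,\qquad V=\int_\Omega|\theta|\,dX=\|w\|_{L^1(\T^d)}\leq\sqrt{2E}.
$$
Note that $\nu$ is a measure on $\Omega$, while $\bar\nu$ is a function on $\T^d$. For $\psi\in C(\T^d)$ we write
$$
\langle\nu-\bar\nu,\psi\rangle=\int_\Omega\psi(x)\,d\nu(X)-\int_{\T^d}\psi\,\bar\nu\,dx .
$$

Let $G$ be the gradient of the fundamental solution of the Laplacian on $\Omega$, normalized by $\dv G=\delta_0$ and $G\to\pm e/2$ as $y\to\pm\infty$. On $[-\frac12,\frac12]^d\times\R$,
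\begin{equation}\label{G}
G(X)=c_d\,\frac{X}{|X|^{d+1}}+G_0(X),\qquad c_d=\frac1{|\mathbb S^d|},
\end{equation}
where $G_0$ is smooth and bounded together with its derivatives. For $x,x'\in\T^d$, we denote by $\alpha$ the representative of $x-x'$ in $[-\frac12,\frac12)^d$. For $r\in\R$, and omitting the time variable, we define
$$
K_r(x,x')=-N(x)\cdot G\bigl(\alpha,\;g(x)-g(x')+r\bigr),\qquad K=K_0 .
$$
A kernel and its integral operator share the same letter. For instance,
$$
K\phi(x)=\int_{\T^d}K(x,x')\phi(x')\,dx',\qquad K^*\phi(x')=\int_{\T^d}K(x,x')\phi(x)\,dx .
$$

\subsection{Hypotheses on the solutions}

The reference solution always satisfies the following hypothesis, which covers both theorems of the introduction.
\begin{itemize}
\item[(H)] We have $|\nabla g|\leq L$. The functions $\|\dt g(t)\|_{L^\infty}$ and $\kappa(t)=\|\nabla^2g(t)\|_{L^\infty}$ are bounded on $(s,T)$ for every $s>0$.
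\end{itemize}
The other solution is only assumed to be admissible in the sense of Definition~\ref{defi_sol}.

\vskip0.3cm
\noindent{\bf Remarks}
\begin{itemize}
\item Taking the divergence of Darcy's law gives
\begin{equation}\label{nu}
\nu=-\gamma\,\partial_y\chi-j\dv(\chi u)=-\gamma\,\partial_y\chi+j\,\dt\chi .
\end{equation}
So admissibility means that $\chi$ is monotone along one fixed direction of the $(t,y)$ plane. Equivalently, $\gamma+j\,\dt f\geq0$ in the sense of distributions.
\item We assume no energy inequality. We do not assume that $f$ is continuous, or that $\{y<f\}$ has finite perimeter.
\item We never use that $g$ satisfies (\ref{RT}). If $g$ is smooth and $\bar\nu<0$ somewhere, Theorem \ref{theoUnique} says that no admissible graph solution on $(0,T)$ starts from $g(0,\cdot)$.
\item We do not address the global existence of admissible graph solutions. We do not know whether admissibility can be dropped when $j\neq0$.
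\end{itemize}

\subsection{Statement of the result}

\begin{theo}\label{main}
Let $d=1$ or $d=2$, and let $g\in C^\infty([0,T]\times\T^d)$ be the interface of a graph solution of (\ref{muskat}). There exists a constant $C$, depending only on $g$, $T$, $\mu_\pm$ and $\gamma$, such that the interface $f$ of any admissible graph solution on $(0,T)$ satisfies
$$
\|f(t)-g(t)\|_{L^2(\T^d)}\leq C\,\|f_0-g(0)\|_{L^2(\T^d)}
$$
for almost every $t\in(0,T)$.
\end{theo}

The perturbation can be large, and $C$ does not depend on $\|f\|_{L^\infty}$. Theorem~\ref{theoUnique} is the case $f_0=g(0)$.

\subsection{Main ideas of the proof}

The starting point is an exact identity, valid for any viscosities (Proposition~\ref{prop_identity}). With $X'=(x',y')$ and $z'=y'-g(x')$, it reads
\begin{equation}\label{idea}
m\,\frac{dE}{dt}=\int_\Omega\int_{\T^d}\left(\int_0^{w(x)-z'}K_r(x,x')\,dr\right)dx\,d\nu(X')-m\int_{\T^d}w\,\dt g\,dx .
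\end{equation}
No derivative of $f$ appears in it. If $g$ were affine near $x$, the singular part of $K_r$ would be a negative multiple of $r$, whatever the slope. Its contribution to the inner integral would be nonpositive. Since $\nu\geq0$, this is a dissipation. For $g=0$, $j=0$ and $d=1$, (\ref{idea}) is the periodic form of the logarithmic identity of \cite{CCGS}.

\vskip0.3cm
The curvature of $g$ produces errors. When $j=0$, the measure $\nu$ is $\gamma\,dx$ lifted to the graph of $f$, and the errors are bounded by a multiple of $E$. When $j\neq0$, the measure $\nu$ is an unknown of the problem and may be singular. Two terms are then left, essentially
$$
\int_\Omega z^2\,d\nu\qquad\text{and}\qquad\langle\nu-\bar\nu,K^*w\rangle .
$$

By (\ref{nu}), the first one is a time derivative, up to $O(E)$. We absorb it by giving the energy different weights on the two sides of the smooth interface. Unequal weights on the two sides of a front were used for shocks by Vasseur \cite{Vasseur}. Here the heavier side is determined by the sign of $j$.

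In the second term, the symmetric part of $K$ also gives a time derivative. The rest of $K$ gains two derivatives, and we estimate it by duality with the transmission problem of the smooth solution. This duality is classical for inclusions of small volume (see Capdeboscq and Vogelius \cite{CV}).

\vskip0.3cm
Section \ref{section_kernel} contains the properties of $K_r$, which involve only $g$. The identity (\ref{idea}) is derived in Section \ref{section_energy}. We build the weighted energy in Section \ref{section_weight}, and prove Theorem \ref{main} in Section \ref{section_main}. The case of equal viscosities is treated in Section \ref{section_equal}.

\section{Study of the kernel}\label{section_kernel}

In the first two lemmas the time is fixed, $|\nabla g|\leq L$ and $|\nabla^2g|\leq\kappa$. The first one expresses the sign of the dissipation at scales below the radius of curvature.

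\begin{lemm}\label{lemm_kernel}
There exist $c_0\in(0,1)$ and $C>0$, depending only on $d$ and $L$, with the following property. Let $0<\ell\leq1$ with $\kappa\ell\leq c_0$. For $x\neq x'$ and $D\in\R$, set $J=\int_0^DK_r(x,x')\,dr$. Then
\begin{align}
|K|&\leq C(1+\kappa|\alpha|^{1-d}), \label{k1}\\
|J-DK|&\leq C D^2|\alpha|^{-d-1}, \label{k2}\\
J-DK&\leq CD^2 &&\text{if } |\alpha|\leq\ell \text{ and } |D|\leq\ell, \label{k3}\\
J+2\ell|K|&\leq C|D| &&\text{if } |\alpha|\leq\ell \text{ and } |D|\geq\ell/4. \label{k4}
\end{align}
\end{lemm}

\begin{proof}
By (\ref{G}) we have $|\partial_rK_r|\leq C|\alpha|^{-d-1}$, which gives (\ref{k2}). The contribution of $G_0$ to $K_r$ is bounded and Lipschitz in $r$, so it satisfies (\ref{k1}), (\ref{k3}) and (\ref{k4}). It remains to study the contributions $K^\flat_r$ and $J^\flat$ of the first term of (\ref{G}). Let
$$
a=\frac{g(x)-g(x')}{|\alpha|},\qquad b=\frac{\nabla g(x)\cdot\alpha}{|\alpha|},\qquad s=\frac{D}{|\alpha|},\qquad k(\sigma)=(1+\sigma^2)^{-\frac{d+1}2}.
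$$
We have $|a|\leq L$, $|b-a|\leq\kappa|\alpha|/2$, and
$$
K_r^\flat=c_d\,|\alpha|^{-d}\Bigl(b-a-\frac r{|\alpha|}\Bigr)\,k\Bigl(a+\frac r{|\alpha|}\Bigr).
$$
In particular $|K_0^\flat|\leq c_d\,\kappa|\alpha|^{1-d}/2$, which proves (\ref{k1}). Integrating in $r$, we find
$$
J^\flat=c_d|\alpha|^{1-d}\left(-\Phi+(b-a)\int_0^sk(a+\sigma)\,d\sigma\right),\qquad \Phi=\int_0^s\sigma\,k(a+\sigma)\,d\sigma .
$$
Since $k>0$, we have $\Phi\geq c_1\min(s^2,1)$ for both signs of $s$, with $c_1=k(L+1)/2$.

Assume that $|\alpha|\leq\ell$ and $|D|\leq\ell$. The function $k$ is bounded and Lipschitz, so
$$
\left|(b-a)\int_0^s\bigl(k(a+\sigma)-k(a)\bigr)\,d\sigma\right|\leq C\kappa\min(|\alpha|s^2,|D|)\leq C\kappa\ell\min(s^2,1).
$$
Hence $J^\flat-DK_0^\flat\leq0$ if $c_0$ is small enough. This proves (\ref{k3}).

Assume now that $|\alpha|\leq\ell$ and $|D|\geq\ell/4$. Then $|s|\geq1/4$. Using $\int_\R k\leq\pi$, we get
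$$
J^\flat+2\ell|K_0^\flat|\leq c_d|\alpha|^{1-d}\left(-\frac{c_1}{16}+\frac\pi2\kappa\ell+\kappa\ell\right),
$$
which is nonpositive if $c_0$ is small enough. This proves (\ref{k4}).
\end{proof}

The next lemma is the Gauss formula for the double layer potential, written on the cylinder.

\begin{lemm}\label{lemm_gauss}
For every $x'\in\T^d$ and $r\in\R$, with the convention $\sgn 0=0$,
$$
\int_{\T^d}K_r(x,x')\,dx=-\frac12\sgn r .
$$
\end{lemm}

\begin{proof}
Let $P=(x',g(x'))$. The integral is minus the upward flux of $G(\cdot-P)$ through the graph of $g+r$. We apply the divergence theorem above this graph. The flux at $y=+\infty$ is $1/2$. The pole $P$ is outside the region if $r>0$, and inside if $r<0$. So the flux through the graph is $1/2$ in the first case and $-1/2$ in the second. If $r=0$, we remove a small ball centered at $P$. The flux through the part of its boundary lying above the graph tends to $1/2$, and $K$ is integrable by (\ref{k1}). The flux through the graph is then $0$.
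\end{proof}

The last lemma says that $K$ is symmetric, up to an operator of order $-2$. We fix an even function $\vartheta\in C_c^\infty(\R^d;[0,1])$, supported in the unit ball and equal to $1$ near the origin.

\begin{lemm}\label{lemm_sym}
Let $d\leq2$ and $g\in C^\infty([0,T]\times\T^d)$. For $0<\delta<1/4$, define
$$
S(x,x')=\frac12\,\vartheta(\alpha/\delta)\bigl(K(x,x')+K(x',x)\bigr),\qquad R=K-S .
$$
There exists $C$, independent of $\delta$ and $t$, such that
$$
|S|+|\dt S|\leq C|\alpha|^{1-d},\qquad \|S\|_{L^2\to L^2}+\|\dt S\|_{L^2\to L^2}\leq C\delta .
$$
Moreover, $\|R^*\phi\|_{H^2}\leq C_\delta\|\phi\|_{L^2}$, uniformly in $t$.
\end{lemm}

\begin{proof}
Away from the diagonal $K$ is smooth. Near the diagonal, up to a smooth function,
$$
K(x,x')=c_d\,\frac{\nabla g(x)\cdot\alpha-g(x)+g(x')}{Q^{(d+1)/2}},\qquad Q=|\alpha|^2+(g(x)-g(x'))^2 .
$$
The numerator and $Q$ are $O(|\alpha|^2)$, and so are their time derivatives. This gives the pointwise bounds, and the $L^2$ bounds follow from Schur's test.

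If $d=1$, we can divide the numerator and $Q$ by $\alpha^2$. Hence $K$ and $R$ are smooth, and the last claim is clear.

Let $d=2$. Near the diagonal, $R$ is the antisymmetric part of $K$. Up to a smooth function, it is equal to
$$
\frac{c_2}{2}\,\frac{(\nabla g(x)+\nabla g(x'))\cdot\alpha-2(g(x)-g(x'))}{Q^{3/2}} .
$$
This numerator vanishes to third order at $\alpha=0$. Therefore the function $\rho(x',\alpha)=R(x'+\alpha,x')$ satisfies, for all multi-indices $i$ and $i'$,
$$
|\partial_{x'}^{i'}\partial_\alpha^i\rho|\leq C_{i,i',\delta}\,|\alpha|^{-|i|}.
$$
Use a dyadic partition of unity in $\alpha$. The piece supported in $|\alpha|\sim r$ has Fourier coefficients in $(x',\alpha)$ bounded by $C_\delta(1+|l|)^{-5}\,r^2(1+r|\xi|)^{-3}$. Summing over $r$ gives
$$
|\hat\rho(l,\xi)|\leq C_\delta(1+|l|)^{-5}(1+|\xi|)^{-2}.
$$
Hence $R^*=\sum_{l\in\mathbb Z^2}e^{2\pi il\cdot x'}T_l$, where $T_l$ is a Fourier multiplier of norm at most $C_\delta(1+|l|)^{-5}$ from $L^2$ to $H^2$. Multiplication by $e^{2\pi il\cdot x'}$ has norm $O((1+|l|)^2)$ on $H^2$, so the series converges.
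\end{proof}

\section{Evolution of the relative energy}\label{section_energy}

In this section $d\geq1$, the viscosities are arbitrary, and $g$ satisfies (H). We first express the velocity in terms of $\nu$.

\begin{lemm}\label{lemm_pressure}
For almost every $t$, $\nu$ is a compactly supported measure with $\nu(\Omega)=\gamma$, and
\begin{equation}\label{velocity}
\mu(\chi)\,u=-G*\nu-\gamma\Bigl(\chi-\frac12\Bigr)e .
\end{equation}
For every compactly supported Lipschitz function $\varphi$ on $\Omega$,
\begin{equation}\label{static}
\int_\Omega\varphi\,d\nu=\gamma\int_{\T^d}\varphi(x,f(x))\,dx+j\int_\Omega\chi\,u\cdot\nabla\varphi\,dX .
\end{equation}
The same formulas hold for the reference solution, for which $\Delta\bar p$ is the measure $\bar\nu\,dx$ lifted to the graph of $g$. Moreover,
\begin{equation}\label{contour}
m\,\dt g=K\bar\nu .
\end{equation}
\end{lemm}

\begin{proof}
By (\ref{nu}), the nonnegative distribution $\nu$ vanishes for $|y|>\|f\|_{L^\infty}$. So it is a finite measure. Formula (\ref{static}) is the first equality of (\ref{nu}), extended to Lipschitz functions by mollification.

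For large $|y|$ the field $u$ is harmonic and square integrable, so it tends to $0$ uniformly. Thus $\nabla p\to0$ as $y\to+\infty$, and $\nabla p\to-\gamma e$ as $y\to-\infty$. On the other hand, $G*\nu\to\pm\nu(\Omega)e/2$. The field $\nabla p-G*\nu$ is harmonic and bounded, hence constant. Comparing the two limits gives $\nu(\Omega)=\gamma$ and $\nabla p=G*\nu-\gamma e/2$, which is (\ref{velocity}).

For the reference solution, the first two equations of (\ref{muskat}) say that both normal traces $\bar u_\pm\cdot N$ on the graph are equal to $\dt g$. By (\ref{nu}), $\Delta\bar p$ is then the lift of $\bar\nu\,dx$. This is a finite measure, and the argument above applies to it. The jump relations for the single layer potential (see \cite[Chapter 6]{McLean}) give $(G*\Delta\bar p)_\pm\cdot N=-K\bar\nu\pm\bar\nu/2$. So (\ref{velocity}) yields
$$
\mu_\pm\,\dt g=K\bar\nu\mp\frac{\bar\nu-\gamma}{2}.
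$$
The average of these two equations is (\ref{contour}).
\end{proof}

Let $\varphi(t,X)$ be Lipschitz and vanish for large $|y|$. We use the transport equation for $\chi$, and differentiate $\int\bar\chi\varphi$ directly. This gives, for almost every $t$,
\begin{equation}\label{dynamic}
\frac d{dt}\int_\Omega\theta\,\varphi\,dX=\int_\Omega\theta\,\dt\varphi\,dX+\int_\Omega\chi\,u\cdot\nabla\varphi\,dX-\int_{\T^d}\varphi(t,x,g)\,\dt g\,dx .
\end{equation}
We always identify $\int\theta\varphi$ with its locally Lipschitz representative. If $g$ is Lipschitz up to $t=0$, its initial value is the one given by $f_0$ and $g(0)$.

If $\varphi$ vanishes on the graph of $g$, then $\bar\chi\varphi$ is Lipschitz, with gradient $\bar\chi\nabla\varphi$. Since $\dv u=0$, we have in this case
\begin{equation}\label{vanish}
\int_\Omega\chi\,u\cdot\nabla\varphi\,dX=\int_\Omega\theta\,u\cdot\nabla\varphi\,dX .
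\end{equation}
Below, test functions are implicitly multiplied by a cutoff in $y$, equal to $1$ near a strip which contains both interfaces. The cutoff does not appear in the resulting formulas. For instance, $\varphi=z$ gives
\begin{equation}\label{dE}
\frac{dE}{dt}=\int_\Omega\theta\,u\cdot N\,dX-\int_{\T^d}w\,\dt g\,dx .
\end{equation}
Note that (\ref{dE}) holds for any Lipschitz function $g$, whether or not it is a solution.

\begin{prop}\label{prop_identity}
For $X'=(x',y')\in\Omega$ and $z'=y'-g(x')$, define
\begin{equation}\label{M1}
M(X')=-\int_\Omega\theta(X)\,N(x)\cdot G(X-X')\,dX-\frac{|z'|}2 .
\end{equation}
Then
\begin{equation}\label{M2}
M(X')=\int_{\T^d}\int_0^{w(x)-z'}K_r(x,x')\,dr\,dx,
\end{equation}
and, for almost every $t$,
\begin{equation}\label{identity}
m\,\frac{dE}{dt}=\int_\Omega M\,d\nu-m\int_{\T^d}w\,\dt g\,dx .
\end{equation}
\end{prop}

\begin{proof}
With the change of variable $y=g(x)+z'+r$, the first term of (\ref{M1}) becomes
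$$
\int_{\T^d}\int_{-z'}^{w(x)-z'}K_r(x,x')\,dr\,dx .
$$
By Lemma \ref{lemm_gauss}, the integral from $-z'$ to $0$ contributes exactly $|z'|/2$. This proves (\ref{M2}).

Where $\theta=1$ we have $\chi=1$, and where $\theta=-1$ we have $\chi=0$. Therefore
$$
\theta\,\mu(\chi)=m\,\theta+\frac j2|\theta|,\qquad \theta\Bigl(\chi-\frac12\Bigr)=\frac{|\theta|}2 .
$$
We multiply (\ref{velocity}) by $\theta N$ and integrate. Since $e\cdot N=1$, we find
$$
m\int_\Omega\theta\,u\cdot N\,dX=-\int_\Omega\theta\,N\cdot(G*\nu)\,dX-\frac12\left(\gamma V+j\int_\Omega|\theta|\,u\cdot N\,dX\right).
$$
By (\ref{static}) and (\ref{vanish}) with $\varphi=|z|$, the last parenthesis is equal to $\int|z|\,d\nu$. The kernel $G$ is locally integrable, and $\theta$ and $\nu$ have compact support. So Fubini's theorem applies, and the right-hand side is $\int M\,d\nu$. We conclude with (\ref{dE}).
\end{proof}

The following lemma converts integrals against $\nu$ into time derivatives.

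\begin{lemm}\label{lemm_moment}
Let $h:\R\to\R$ be Lipschitz, $H(r)=\int_0^rh$, and $\phi\in C^\infty(\T^d)$. Then, for almost every $t$,
$$
j\,\frac d{dt}\int_{\T^d}\phi\,H(w)\,dx=\int_\Omega\phi(x)\,h(z)\,d\nu-\int_{\T^d}\phi\,h(w)\,\bar\nu\,dx .
$$
\end{lemm}

\begin{proof}
Take $\varphi=\phi(x)h(z)$ in (\ref{dynamic}). We have
$$
\int_\Omega\theta\varphi\,dX=\int_{\T^d}\phi\,H(w)\,dx,\qquad \int_\Omega\theta\,\dt\varphi\,dX=-\int_{\T^d}\phi\,\bigl(h(w)-h(0)\bigr)\dt g\,dx .
$$
The term containing $h(0)$ cancels the last term of (\ref{dynamic}). It remains to multiply by $j$ and to use (\ref{static}).
\end{proof}

\section{Construction of the weighted energy}\label{section_weight}

In this section $d\leq2$, $j\neq0$, and $g\in C^\infty([0,T]\times\T^d)$. The constants may depend on $g$, $\mu_\pm$ and $\gamma$. They never depend on $f$ or on $t$.

We will use that a divergence free field $v\in L^2(\Omega)$ is orthogonal to every gradient $\nabla q\in L^2(\Omega)$. Indeed, the horizontal mean of $v\cdot e$ is constant, hence zero. And $q$ minus its horizontal mean belongs to $H^1(\Omega)$, by the Poincar\'e inequality.

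We begin with an estimate of $\nu-\bar\nu$ in a negative norm. This is where the restriction on the dimension is needed.

\begin{lemm}\label{lemm_duality}
For almost every $t$ and every $\psi\in H^2(\T^d)$,
$$
|\langle\nu-\bar\nu,\psi\rangle|\leq C\,\|\psi\|_{H^2}\,\|w\|_{L^2}.
$$
\end{lemm}

\begin{proof}
Since $H^2(\T^d)\subset C(\T^d)$, we can assume that $\psi$ is smooth.

\vskip0.3cm\noindent{\bf Step 1: The velocity between the interfaces.}
Subtracting the two Darcy laws gives
\begin{equation}\label{darcy}
\mu(\chi)(u-\bar u)+\theta(j\bar u+\gamma e)=\mu(\bar\chi)(u-\bar u)+\theta(ju+\gamma e)=-\nabla(p-\bar p).
\end{equation}
The field $\bar u$ is bounded by (\ref{velocity}), since $G*\Delta\bar p$ is the gradient of a single layer potential with smooth density on a smooth surface. Multiplying the first expression in (\ref{darcy}) by $u-\bar u$, we get $\|u-\bar u\|_{L^2}\leq CV^{1/2}$. Hence
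\begin{equation}\label{layer}
\int_\Omega|\theta|\,(1+|u|)^2\,dX\leq CV .
\end{equation}

\vskip0.3cm\noindent{\bf Step 2: The dual problem.}
Let $y_0=\|g\|_{L^\infty}+1$. Fix a smooth function $\xi(y)$, equal to $1$ for $y\leq-y_0$ and to $0$ for $y\geq y_0$. The field
$$
F=\bar\chi\,\nabla\psi-\nabla(\psi\xi)
$$
is supported in $|y|\leq y_0$. On each side $\Omega_\pm=\{\pm z>0\}$, it satisfies $\|F\|_{H^1(\Omega_\pm)}\leq C\|\psi\|_{H^2}$. By the Lax--Milgram theorem, there exist $v$ and $\nabla q$ in $L^2(\Omega)$ such that
$$
\mu(\bar\chi)\,v+\nabla q=F,\qquad\dv v=0 .
$$
In the variables $(x,z)$, the function $q$ solves an elliptic equation in divergence form. Its coefficients are smooth in $x$, and depend on $z$ only through its sign. Difference quotients in $x$ bound $\nabla_x\nabla q$ in $L^2(\Omega)$, and the equation then bounds $\partial_z^2q$ on each side (see \cite[Chapter 4]{McLean}). This gives
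$$
\|v\|_{H^1(\Omega_+)}+\|v\|_{H^1(\Omega_-)}\leq C\|\psi\|_{H^2}.
$$
On almost every vertical half line of $\Omega_\pm$, we have $\sup|v|^4\leq4\int|v|^3|\partial_yv|\,dy$. Since $d+1\leq3$, the space $H^1(\Omega_\pm)$ embeds in $L^6$. By the Cauchy--Schwarz inequality, the function $v_*(x)=|\nabla\psi(x)|+\esssup_y|v(x,y)|$ therefore satisfies
\begin{equation}\label{vstar}
\|v_*\|_{L^4(\T^d)}\leq C\|\psi\|_{H^2}.
\end{equation}

\vskip0.3cm\noindent{\bf Step 3: Conclusion.}
Let $\xi_1(y)$ be a smooth compactly supported function, equal to $1$ for $|y|\leq y_0+\|f\|_{L^\infty}$. We apply (\ref{static}) to both solutions with $\varphi=\psi\xi_1$:
$$
\langle\nu-\bar\nu,\psi\rangle=j\int_\Omega\theta\,u\cdot\nabla\psi\,dX+j\int_\Omega\bar\chi\,\nabla(\psi\xi_1)\cdot(u-\bar u)\,dX .
$$
We have $\bar\chi\nabla(\psi\xi_1)=F+\nabla(\psi\xi\xi_1)$. So, by orthogonality and (\ref{darcy}), the last integral is equal to
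$$
\int_\Omega F\cdot(u-\bar u)\,dX=\int_\Omega v\cdot\mu(\bar\chi)(u-\bar u)\,dX=-\int_\Omega\theta\,v\cdot(ju+\gamma e)\,dX .
$$
Using (\ref{layer}), we obtain
$$
|\langle\nu-\bar\nu,\psi\rangle|\leq C\int_\Omega|\theta|(1+|u|)\,v_*\,dX\leq CV^{1/2}\left(\int_{\T^d}|w|\,v_*^2\,dx\right)^{1/2}.
$$
The right-hand side is at most $C\|w\|_{L^2}\|v_*\|_{L^4}$, and (\ref{vstar}) ends the proof.
\end{proof}

We now fix $\ell=c_0/(1+\sup_t\kappa(t))$, with $c_0$ given by Lemma \ref{lemm_kernel}. Let $\beta\in C_c^\infty((-\ell,\ell);[0,1])$ be equal to $1$ on $[-\ell/2,\ell/2]$. We truncate $w$ by setting
$$
\hw=\int_0^w\beta(r)\,dr .
$$
Then
\begin{equation}\label{trunc}
|\hw|\leq\min(\ell,|w|),\qquad \hw=w\ \text{ if }|w|\leq\frac\ell2,\qquad |w-\hw|\leq\frac2\ell\,w^2 .
\end{equation}
The next proposition bounds, at every point, the function which will be integrated against $\nu$.

\begin{prop}\label{prop_point}
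There exists $C_1>0$ with the following property. For every $0<\eta\leq\ell/4$, there exists $V_0>0$ such that, if $V\leq V_0$ and $0<\delta<1/4$, then for every $X'\in\Omega$
$$
M(X')-K^*\hw(x')+\bigl(1-\beta(z')\bigr)S\hw(x')\leq C_1\bigl(E+\min(|z'|^2,\eta^2)\bigr).
$$
\end{prop}

It is essential that $C_1$ does not depend on $\eta$.

\begin{proof}
\noindent{\bf Step 1: Points near the smooth interface.}
Assume that $|z'|<\eta$, so that $\beta(z')=1$. Set $D=w(x)-z'$ and $J=\int_0^DK_r\,dr$. By (\ref{M2}), and by Lemma~\ref{lemm_gauss} with $r=0$,
$$
M(X')-K^*\hw(x')=\int_{\T^d}I\,dx,\qquad I=J-(\hw(x)-z')\,K(x,x').
$$
There are three cases.
\begin{itemize}
\item If $|\alpha|>\ell$, we write $I=J-DK+(w-\hw)K$. Then (\ref{k1}), (\ref{k2}) and (\ref{trunc}) give $I\leq C(D^2+w^2)$.
\item If $|\alpha|\leq\ell$ and $|w(x)|\leq\ell/2$, then $\hw-z'=D$ and $|D|\leq\ell$. So $I\leq CD^2$ by (\ref{k3}).
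\item If $|\alpha|\leq\ell$ and $|w(x)|>\ell/2$, then $|D|\geq\ell/4$ and $|\hw-z'|\leq2\ell$. So $I\leq C|D|\leq CD^2$ by (\ref{k4}).
\end{itemize}
In each case $I\leq C(w(x)^2+|z'|^2)$, with $C$ independent of $\eta$. We integrate in $x$ to get the result.

\vskip0.3cm\noindent{\bf Step 2: Points away from the smooth interface.}
Assume that $|z'|\geq\eta$ and $V\leq1$. This time we use (\ref{M1}). We have $|G(X)|\leq C(1+|X|^{-d})$. Splitting the integral at distance $V^{1/(d+1)}$ from $X'$, we find
$$
\int_\Omega|\theta(X)|\,|G(X-X')|\,dX\leq CV^{1/(d+1)} .
$$
In the same way, since $|\hw|\leq1$ and $\|\hw\|_{L^1}\leq V$,
$$
|K^*\hw(x')|+|S\hw(x')|\leq C\int_{\T^d}|\alpha|^{1-d}\,|\hw(x)|\,dx\leq CV^{1/d}.
$$
So the quantity to estimate is at most $-\eta/2+CV^{1/(d+1)}$. It is nonpositive if $V_0$ is small enough.
\end{proof}

We can now define the weighted energy. Let $\zeta(r)=\min(r^2,\eta^2)$, $Z(r)=\int_0^r\zeta$, and
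$$
A=\int_{\T^d}Z(w)\,dx,\qquad B=\frac12\int_{\T^d}\hw\,S\hw\,dx,\qquad \E=mE-C_1jA-jB .
$$
The first two terms of $\E$ form the integral of $z\theta$ against the weight $m-C_1j\,\zeta(z)/z$. This weight is larger than $m$ on one side of the smooth interface, and smaller on the other.

Since $\zeta(r)\leq\eta|r|$, we have $|A|\leq\eta E$. By Lemma \ref{lemm_sym}, $|B|\leq C\delta E$. We fix $\eta\leq\ell/4$ and $\delta<1/4$ so small that
\begin{equation}\label{equiv}
\frac m2\,E\leq\E\leq\frac{3m}2\,E .
\end{equation}
This also fixes $V_0$.

\begin{lemm}\label{lemm_correctors}
The functions $A$ and $B$ are Lipschitz on $[0,T]$, and for almost every $t$
\begin{align}
\int_\Omega\zeta(z)\,d\nu&\leq j\,\frac{dA}{dt}+CE, \label{dA}\\
\langle\nu-\bar\nu,S\hw\rangle&\leq j\,\frac{dB}{dt}+\int_\Omega\bigl(1-\beta(z)\bigr)S\hw\,d\nu+CE . \label{dB}
\end{align}
\end{lemm}

\begin{proof}
Lemma \ref{lemm_moment} with $h=\zeta$ and $\phi=1$ gives (\ref{dA}), since $\zeta(w)\leq w^2$ and $\bar\nu$ is bounded.

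The same lemma with $h=\beta$ shows that the Fourier coefficients of $\hw$ are Lipschitz in time, with a common constant. We claim that
\begin{equation}\label{chain}
j\,\frac{dB}{dt}=\int_\Omega\beta(z)\,S\hw\,d\nu-\int_{\T^d}\beta(w)\,\bar\nu\,S\hw\,dx+\frac j2\int_{\T^d}\hw\,(\dt S)\hw\,dx .
\end{equation}
If $S$ is replaced by a smooth symmetric kernel, this follows by expanding the kernel in Fourier series and using the product rule. So (\ref{chain}) holds for $S^\tau=(1-\vartheta(\alpha/\tau))S$, with $\tau>0$. Since $\hw$ is bounded, the pointwise bounds of Lemma~\ref{lemm_sym} show that $S^\tau\hw\to S\hw$ and $(\dt S^\tau)\hw\to(\dt S)\hw$ uniformly as $\tau\to0$. Passing to the limit in the time integrated identity proves the claim.

The last term of (\ref{chain}) is $O(E)$. Moreover $1-\beta(w)\leq2|w|/\ell$, so
$$
\left|\int_{\T^d}\bigl(1-\beta(w)\bigr)\,\bar\nu\,S\hw\,dx\right|\leq C\|w\|_{L^2}\|S\hw\|_{L^2}\leq CE .
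$$
Together with (\ref{chain}), this gives (\ref{dB}).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{section_main}

We assume that $j\neq0$. The case $j=0$ follows from the estimate (\ref{gronwall_equal}), which is proved independently in the next section.

\vskip0.3cm\noindent{\bf Step 1.}
We show that $d\E/dt\leq C\E$ at almost every time for which $V\leq V_0$. By (\ref{trunc}) and (\ref{contour}),
$$
-m\int_{\T^d}w\,\dt g\,dx\leq-m\int_{\T^d}\hw\,\dt g\,dx+CE=-\int_{\T^d}\bar\nu\,K^*\hw\,dx+CE .
$$
We insert this in (\ref{identity}), and write $K^*=S+R^*$. The functions $K^*\hw$ and $S\hw$ are continuous, because $\hw$ is bounded. We obtain
$$
m\,\frac{dE}{dt}\leq\int_\Omega\bigl(M-K^*\hw\bigr)\,d\nu+\langle\nu-\bar\nu,S\hw\rangle+\langle\nu-\bar\nu,R^*\hw\rangle+CE .
$$
By Lemmas \ref{lemm_sym} and \ref{lemm_duality}, the term containing $R^*$ is at most $C\|\hw\|_{L^2}\|w\|_{L^2}\leq CE$. With (\ref{dB}), this gives
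$$
m\,\frac{dE}{dt}-j\,\frac{dB}{dt}\leq\int_\Omega\Bigl(M-K^*\hw+\bigl(1-\beta(z)\bigr)S\hw\Bigr)\,d\nu+CE .
$$
We now use that $\nu$ is nonnegative, with mass $\gamma$. Proposition \ref{prop_point} and (\ref{dA}) yield
$$
m\,\frac{dE}{dt}-j\,\frac{dB}{dt}\leq C_1\int_\Omega\zeta(z)\,d\nu+CE\leq C_1j\,\frac{dA}{dt}+CE .
$$
By (\ref{equiv}), this is the announced inequality.

\vskip0.3cm\noindent{\bf Step 2.}
We treat small perturbations. Let $E_*=V_0^2/2$, so that $E\leq E_*$ implies $V\leq V_0$. If $E\leq E_*$ on $[0,t]$, then Step 1, Gronwall's lemma and (\ref{equiv}) give
$$
E(t)\leq3e^{CT}E(0).
$$
The function $E$ is continuous. So, if $3e^{CT}E(0)<E_*$, this estimate holds on the whole interval $[0,T]$. This already proves Theorem \ref{theoUnique}.

\vskip0.3cm\noindent{\bf Step 3.}
It remains to consider the case $3e^{CT}E(0)\geq E_*$. The field $\mu(\chi)u+\gamma(\chi-\mathbf 1_{\{y<0\}})e$ is a gradient in $L^2(\Omega)$, so it is orthogonal to $u$. Formula (\ref{dE}), with $0$ in place of $g$, then gives
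$$
\frac12\,\frac d{dt}\|f\|_{L^2}^2=-\frac1\gamma\int_\Omega\mu(\chi)|u|^2\,dX\leq0 .
$$
The same is true for $g$. Therefore
$$
\|w(t)\|_{L^2}\leq\|f_0\|_{L^2}+\|g(0)\|_{L^2}\leq\|w(0)\|_{L^2}+2\|g(0)\|_{L^2}.
$$
In the present case, $\|w(0)\|_{L^2}$ is bounded below by a positive constant independent of $f$. So the right-hand side is at most $C\|w(0)\|_{L^2}$, and the proof is complete.
\qed

\section{Proof of Theorem \ref{theoEqual}}\label{section_equal}

Here $d\geq1$, $j=0$, $m=\mu$, and $g$ satisfies (H). By (\ref{nu}), $\nu$ is the measure $\gamma\,dx$ lifted to the graph of $f$, and $\bar\nu=\gamma$. We combine Proposition \ref{prop_identity}, (\ref{contour}), and Lemma \ref{lemm_gauss} with $r=0$. Setting $D=w(x)-w(x')$ and $J=\int_0^DK_r\,dr$, we find
$$
\mu\,\frac{dE}{dt}=\gamma\int_{\T^d}\int_{\T^d}(J-DK)\,dx\,dx' .
$$
At each time, we apply Lemma \ref{lemm_kernel} with $\ell=c_0/(1+\kappa(t))$. We use (\ref{k2}) if $|\alpha|>\ell$, (\ref{k3}) if $|\alpha|\leq\ell$ and $|D|\leq\ell$, and (\ref{k4}) together with (\ref{k1}) if $|\alpha|\leq\ell<|D|$. This gives $J-DK\leq CD^2\omega(\alpha)$, where
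$$
\omega(\alpha)=\begin{cases}\ell^{-1}\bigl(1+\kappa|\alpha|^{1-d}\bigr)&\text{if }|\alpha|\leq\ell,\\[0.1cm] |\alpha|^{-d-1}&\text{if }|\alpha|>\ell.\end{cases}
$$
We have $\int\omega\,d\alpha\leq C(1+\kappa)$ and $D^2\leq2w(x)^2+2w(x')^2$. Hence there exists $C_2$, depending only on $d$ and $L$, such that for almost every $t$
\begin{equation}\label{gronwall_equal}
\frac{dE}{dt}\leq C_2\,\frac\gamma\mu\,\bigl(1+\kappa(t)\bigr)\,E .
\end{equation}

Under (\ref{critical}), $\kappa$ may fail to be integrable near $t=0$. So we need a rate for the convergence to the initial value. Let $E_0=\frac12\|f-g_0\|_{L^2}^2$. Formula (\ref{dE}), with the time independent Lipschitz function $g_0$ in place of $g$, gives
$$
\frac{dE_0}{dt}\leq C\,\|u\|_{L^2}\,\|f-g_0\|_{L^1}^{1/2}\leq CE_0^{1/4},\qquad E_0(0)=0 .
$$
Thus $E_0(s)\leq Cs^{4/3}$. The same argument applies to the graph solution with interface $g$. By the triangle inequality, $E(s)\leq Cs^{4/3}$.

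We choose $\eps=1/(2C_2)$. Then (\ref{critical}) ensures that $C_2\gamma\kappa(s)/\mu\leq1/s$ for small $s$. Fix $t\in(0,T)$, and integrate (\ref{gronwall_equal}) between $s$ and $t$. With constants independent of $s$, we obtain
$$
E(t)\leq C\,\frac{E(s)}{s}\leq Cs^{1/3}.
$$
Letting $s\to0$ gives $E(t)=0$, that is, $f=g$.
\qed

\end{document}
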